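# A note on the Chen–Wang formula and its iterates through a random interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germain and Swan proved a two-sided Chen–Wang formula for the weighted Poincaré constant $C(p,w)$ of a density on an interval. They also showed that its iterates enclose, and converge to, this constant. We give a short proof of these results by factoring their pseudo-inverse Sturm–Liouville operator as $S^*S$, where $S$ integrates over a random interval. The factorisation is an instance of Tonelli's theorem, and it replaces the Stein and Sobolev preliminaries of the original proof. It also shows that two of the original hypotheses are unnecessary.

## 1. Introduction and overview of main results

Let $-\infty\le a<b\le\infty$ and let $p$ be a probability density on $]a,b[$, positive almost everywhere (a.e.). Let $w$ be a weight, meaning that $w>0$ a.e. and $w,\,pw\in L^1_{\rm loc}(]a,b[)$. The Poincaré constant $C=C(p,w)\in\,]0,\infty]$ is the best constant in
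$$\operatorname{Var}_p[f]\le C\,\mathbb E_p[|f'|^2w],\qquad f\in H^1(p,w).\tag{1.1}$$
Here $H^1(p,w)$ consists of the weakly differentiable $f\in L^2(p)$ with $f'\in L^2(pw)$. A non-constant function giving equality is said to saturate (1.1).

Variational bounds on $C$ were obtained through coupling by Chen and Wang [5]. Chen then found an analytic proof [3] and an iterative scheme [4]. Closely related variance bounds are due to Cacoullos [2] and Klaassen [11], and were revisited through Stein's method in [6, 7, 14]. Germain and Swan [8] joined these two lines of work, without any regularity assumption on $p$ or $w$, and proved that the iteration converges. Heredia, Joulin and Roustant [9] later reproved the underlying variance bound for piecewise smooth data, using the characterisation of the first eigenfunction by its monotonicity.

We fix some notation. We write $\langle u,v\rangle=\int_a^b uv\,pw$ and $\|u\|^2=\langle u,u\rangle$, allowing the value $\infty$ for non-negative functions. Weakly differentiable functions are identified with their locally absolutely continuous versions. Infima and suprema of ratios are essential ones. We choose versions of $p$ and $w$ which are everywhere positive and finite.

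### 1.1. Overview of the main results

**Definition 1.** Let $P(x)=\int_a^xp$, $\bar P=1-P$ and $K(x,y)=P(x\wedge y)\bar P(x\vee y)$, so that $K>0$ on $]a,b[^2$. Whenever the integral makes sense, set
$$Ku(x)=\int_a^bK(x,y)u(y)\,dy,\qquad \widetilde{\mathcal L}u=\frac{Ku}{pw}.$$

The following statement gathers Theorems 1–4 of [8], in the detailed form given in Section 3 of that paper.

**Main Theorem (Germain and Swan).**

1. *(Chen–Wang formula.) Let $h\in L^1(p)$ be weakly differentiable, with $h'>0$ a.e. or $h'<0$ a.e. Then $C\le\sup\widetilde{\mathcal L}h'/h'$. If $h\in L^2(p)$, then also $C\ge\inf\widetilde{\mathcal L}h'/h'$, and $h$ saturates (1.1) when this ratio is constant.*

*Suppose now that $C<\infty$ and $L^2(pw)\subset L^1_{\rm loc}$. Let $g_0\in L^2(pw)$ and $g_n=\widetilde{\mathcal L}^ng_0$.*

2. *(Nested intervals.) If $g_0>0$ a.e., the intervals $[\inf g_{n+1}/g_n,\ \sup g_{n+1}/g_n]$ decrease and contain $C$.*

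3. *(Convergence to the first eigenvector.) Suppose that $\widetilde{\mathcal L}$ is compact, with first unit eigenvector $e_1$ and second eigenvalue $\kappa_2$. Then $g_n/C^n\to\langle g_0,e_1\rangle e_1$ in $L^2(pw)$, at rate $(\kappa_2/C)^n$.*

4. *(Convergence to the constant.) Suppose in addition that $\langle g_0,e_1\rangle\ne0$, which holds if $g_0>0$ a.e. Then $g_{n+1}(x)/g_n(x)\to C$ at each $x$ such that $K(x,\cdot)/(pw)\in L^2(pw)$.*

We prove all four parts, and we use neither the hypothesis $L^2(pw)\subset L^1_{\rm loc}$ nor the condition on $x$.

The only earlier proof of the whole statement that we know is the one in [8]. It rests on eight preliminary results, numbered 2.1–2.4 and 2.6–2.9 in the arXiv version. They include a decomposition of Sobolev functions into monotone parts, a covariance identity for signed functions, a reduction to monotone test functions, a study of two auxiliary function spaces, and an eigenbasis expansion.

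None of these steps is needed here. Much of that work arises because $\widetilde{\mathcal L}$ is handled through centred primitives, whose integrability must be established first. We use instead the integral over a random interval. It needs no centring and preserves positivity, so every identity can be proved in $[0,\infty]$ before anything is known to be finite. Boundedness of $\widetilde{\mathcal L}$, its symmetry, its norm and the pointwise estimate behind part 4 then come from one short lemma.

Several ingredients are borrowed.

- Representing $K$ with two independent copies is the classical proof of Hoeffding's identity, see [12]. Identities (2.1) and (2.4) below appear in this form in [7].
- The Cauchy–Schwarz step giving the upper bound in part 1 is that of Chen [3], and is the first-order case of the expansion in [7]. It was already a one-line argument, and we do not claim to shorten it. The simplification concerns the theorem as a whole.
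- A form of the factorisation occurs in the proof of [8, Proposition 2.7], where it is deduced from the preceding theory. Here it is the starting point.
- The nesting argument is that of [4, 8], and Lemma 2.3 is the usual proof of Jentzsch's theorem [10] for symmetric kernels.

### 1.2. Structure of the paper

Section 2 introduces the random interval and derives the properties of $\widetilde{\mathcal L}$. Section 3 proves the four parts of the Main Theorem in order. Section 4 gives two examples concerning the hypotheses and is not needed for the proof.

## 2. Preliminaries

### 2.1. The random interval

Let $X,Y$ be independent with density $p$, and let $J=\{t:X<t<Y\}$, which is empty if $Y\le X$. For $u$ measurable and non-negative, or locally integrable, define the random variable
$$Su=\int_Ju(t)\,dt.$$

**Lemma 2.1.** *Every weakly differentiable $f\in L^2(p)$ satisfies*
$$\operatorname{Var}_p[f]=\mathbb E[(Sf')^2].\tag{2.1}$$
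*For all measurable $u,v\ge0$ and all $x\in\,]a,b[$, the following hold in $[0,\infty]$:*
$$Ku(x)=\mathbb E[\mathbf 1_J(x)\,Su],\tag{2.2}$$
$$\langle v,\widetilde{\mathcal L}u\rangle=\mathbb E[Sv\,Su].\tag{2.3}$$

*Proof.* We have $Sf'=(f(Y)-f(X))\mathbf 1_{X<Y}$. By symmetry, $\mathbb E[(Sf')^2]=\frac12\mathbb E[(f(Y)-f(X))^2]$, which gives (2.1). Next,
$$\mathbb P(x\in J,\ y\in J)=\mathbb P(X<x\wedge y,\ Y>x\vee y)=K(x,y).$$
By Tonelli's theorem, integrating against $u(y)\,dy$ gives (2.2), and integrating again against $v(x)\,dx$ gives (2.3). ∎

In [8], part 1 is also expressed through the pseudo-inverse Stein operator $\widetilde{\mathcal T}h=p^{-1}\int_a^{\cdot}(h-\mathbb E_p[h])p$. The two forms agree. Indeed, for a monotone, weakly differentiable $h\in L^1(p)$, identity (2.2) reads
$$Kh'(x)=P(x)\int_x^bhp-\bar P(x)\int_a^xhp=-p(x)\widetilde{\mathcal T}h(x).\tag{2.4}$$

### 2.2. The pseudo-inverse Sturm–Liouville operator

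**Lemma 2.2 (Factorisation).** *Assume $C<\infty$. Every $u\in L^2(pw)$ is locally integrable, with primitives in $L^2(p)$. The map $S:L^2(pw)\to L^2(\mathbb P)$ has norm $\sqrt C$, and $\widetilde{\mathcal L}=S^*S$. In particular, $\widetilde{\mathcal L}$ is self-adjoint and positive semidefinite, with norm $C$. Moreover,*
$$|Ku(x)|\le\sqrt C\,\|u\|\qquad\text{for all }x\in\,]a,b[.\tag{2.5}$$

*Proof.* Let $u\in L^2(pw)$ and choose bounded, compactly supported functions $0\le u_n\uparrow|u|$. Their primitives are bounded, hence lie in $H^1(p,w)$. By (2.1) and (1.1), $\mathbb E[(Su_n)^2]\le C\|u_n\|^2$, and monotone convergence gives
$$\mathbb E[(S|u|)^2]\le C\|u\|^2.\tag{2.6}$$
Any given compact subinterval lies in $J$ with positive probability, so $u$ is locally integrable. A primitive $h$ of $u$ satisfies $\mathbb E[(h(Y)-h(X))^2]=2\mathbb E[(Su)^2]<\infty$. Hence $h-h(x)\in L^2(p)$ for some $x$, and $h\in L^2(p)$.

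We have $\|S\|^2\le C$ by (2.6), and $\|S\|^2\ge C$ by (2.1) and the optimality of $C$. By (2.2) and (2.6), $K|u|(x)\le\mathbb E[S|u|]\le\sqrt C\|u\|$, which proves (2.5).

Finally, if $u\ge0$, then (2.3) says that $\langle v,\widetilde{\mathcal L}u\rangle=\langle v,S^*Su\rangle$ for all $v\ge0$ in $L^2(pw)$. Thus $\widetilde{\mathcal L}u=S^*Su$ a.e., and the general case follows by linearity. ∎

**Lemma 2.3.** *If $C<\infty$ is an eigenvalue of $\widetilde{\mathcal L}$, its eigenspace is spanned by a unit vector $e_1$ which is positive a.e.*

*Proof.* Let $\widetilde{\mathcal L}e=Ce$ with $e\neq0$. Since $\|\widetilde{\mathcal L}\|=C$,
$$4\langle e^+,\widetilde{\mathcal L}e^-\rangle=\langle|e|,\widetilde{\mathcal L}|e|\rangle-\langle e,\widetilde{\mathcal L}e\rangle\le C\|e\|^2-C\|e\|^2=0.$$
As $K>0$, one of $e^+,e^-$ vanishes a.e. Then $e=\widetilde{\mathcal L}e/C$ is positive a.e. or negative a.e. Two such functions cannot be orthogonal, so the eigenspace is a line. ∎

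## 3. Statements and proofs of the main results

### 3.1. Variational bounds on $C(p,w)$

**Theorem 3.1 (Chen–Wang formula).** *Let $h$ be weakly differentiable, with $h'>0$ a.e. or $h'<0$ a.e. Let $m$ and $M$ be the infimum and supremum of $\widetilde{\mathcal L}h'/h'$. Then $C\le M$. If $h\in L^2(p)$, then $m\le C$, and $h$ saturates (1.1) when $m=M$.*

*Proof.* Replacing $h$ by $-h$ if necessary, assume that $g=h'>0$ a.e. For $f\in H^1(p,w)$, the Cauchy–Schwarz inequality on $J$ and Lemma 2.1 give
$$\operatorname{Var}_p[f]=\mathbb E[(Sf')^2]\le\mathbb E[S(f'^2/g)\,Sg]=\langle f'^2/g,\widetilde{\mathcal L}g\rangle\le M\|f'\|^2.$$
Hence $C\le M$.

Now let $h\in L^2(p)$. For the lower bound we may assume $m>0$. By Lemma 2.1,
$$m\|g\|^2\le\langle g,\widetilde{\mathcal L}g\rangle=\operatorname{Var}_p[h]<\infty.$$
Thus $h\in H^1(p,w)$, and taking $f=h$ in (1.1) gives $m\le C$. If $m=M$, then $m\ge C>0$, so $m=C$ and the last display reads $C\|h'\|^2=\operatorname{Var}_p[h]$. ∎

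### 3.2. Recursive approximation of $C(p,w)$

Throughout this subsection, $C<\infty$, $g_0\in L^2(pw)$, $g_n=\widetilde{\mathcal L}^ng_0$ and $A=\widetilde{\mathcal L}/C$.

**Theorem 3.2 (Nested intervals).** *Let $g_0>0$ a.e., and let $m_n$ and $M_n$ be the infimum and supremum of $g_{n+1}/g_n$. Then $m_n\le m_{n+1}\le C\le M_{n+1}\le M_n$ for all $n\ge0$.*

*Proof.* Each $g_n$ is positive a.e. and, by Lemma 2.2, has a primitive in $L^2(p)$. Theorem 3.1 therefore gives $m_n\le C\le M_n$. Applying the order-preserving map $\widetilde{\mathcal L}$ to $m_ng_n\le g_{n+1}\le M_ng_n$ gives $m_ng_{n+1}\le g_{n+2}\le M_ng_{n+1}$, the upper inequalities being trivial if $M_n=\infty$. ∎

We now use one textbook fact [1, Theorem 6.8 and Proposition 6.9]: *the norm of a compact, self-adjoint, positive semidefinite operator on a non-zero Hilbert space is one of its eigenvalues.* If $\widetilde{\mathcal L}$ is compact, its largest eigenvalue is therefore $C$, and Lemma 2.3 provides the eigenvector $e_1>0$. By Lemma 2.2 and Theorem 3.1, the primitives of $e_1$ saturate (1.1). We set $a_1=\langle g_0,e_1\rangle$.

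**Theorem 3.3 (Convergence to $e_1$).** *If $\widetilde{\mathcal L}$ is compact, its second eigenvalue satisfies $\kappa_2<C$, and*
$$\|A^ng_0-a_1e_1\|\le(\kappa_2/C)^n\,\|g_0-a_1e_1\|.$$

*Proof.* By self-adjointness, $\widetilde{\mathcal L}$ preserves $e_1^\perp$. The norm of its restriction to $e_1^\perp$ is the largest eigenvalue of that restriction, namely $\kappa_2$. By Lemma 2.3, $\kappa_2<C$. It remains to note that $A^ng_0-a_1e_1=A^n(g_0-a_1e_1)$ and that $g_0-a_1e_1\in e_1^\perp$. ∎

**Theorem 3.4 (Convergence to $C$).** *Suppose that $\widetilde{\mathcal L}$ is compact and that $a_1\ne0$, which holds if $g_0>0$ a.e. Then $g_{n+1}(x)/g_n(x)\to C$ for every $x\in\,]a,b[$.*

*Proof.* By (2.5) and Theorem 3.3, $KA^ng_0\to a_1Ke_1$ uniformly on $]a,b[$. The limit is finite, and it vanishes nowhere because $K>0$ and $e_1>0$ a.e. Hence
$$\frac{g_{n+1}(x)}{g_n(x)}=C\,\frac{KA^ng_0(x)}{KA^{n-1}g_0(x)}\longrightarrow C.\qquad∎$$

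This completes the proof of the Main Theorem.

**Remark 3.5.** Both limits remain valid if compactness is replaced by the existence of a saturating function $f$. In that case $\langle f',(I-A)f'\rangle=0$ and $I-A\ge0$, so $Af'=f'$ and Lemma 2.3 applies. Since $0\le A\le I$, the sequence $s_n=\langle g_0,A^ng_0\rangle$ is non-negative and non-increasing. As in the classical argument for monotone sequences of operators [13],
$$\|A^ng_0-A^kg_0\|^2=s_{2n}-2s_{n+k}+s_{2k}\longrightarrow0\qquad(n,k\to\infty).$$
The limit of $A^ng_0$ is fixed by $A$ and has scalar product $a_1$ with $e_1$, so it equals $a_1e_1$. The proof of Theorem 3.4 is unchanged.

## 4. Examples

**Example 4.1 (Exponential density).** Let $p(x)=e^{-x}$ on $]0,\infty[$ and $w=1$. For $0<s<1$, formula (2.4) gives
$$\widetilde{\mathcal L}(e^{s\,\cdot})(x)=\frac{e^{sx}-1}{s(1-s)}.$$
Taking $s=1/2$ in Theorem 3.1 yields $C\le4$. On the other hand, $h'(x)=e^{2x/3}-e^{x/3}>0$ satisfies $\widetilde{\mathcal L}h'=\frac92h'$, and $h\in L^1(p)\setminus L^2(p)$. The lower bound therefore fails if one only assumes $h\in L^1(p)$.

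The two integrability conditions are interchanged in the introduction of the arXiv version of [8]. The correct assignment is the one in its Theorem 3.1, which is the one proved above.

**Example 4.2 (Gamma density).** Let $p(x)=xe^{-x}$ on $]0,\infty[$ and $w=1$. Following [8], take $h(x)=(x-3)e^{x/3}\in L^2(p)$. Then $h'>0$, $(ph')'=-\frac29hp$, and $ph'$ vanishes at both ends. By (2.4), $\widetilde{\mathcal L}h'=\frac92h'$, so $C=9/2$ and $h$ saturates (1.1).

Here $\widetilde{\mathcal L}$ is not compact. Indeed, the functions $u_n=\mathbf 1_{]n,n+1[}$ are orthogonal, and $\bar P(x)=(1+x)e^{-x}$ gives
$$\frac{\langle u_n,\widetilde{\mathcal L}u_n\rangle}{\|u_n\|^2}\ge\frac{P(n)\bar P(n+1)}{\bar P(n)}\longrightarrow e^{-1}>0.$$
Part 4 of the Main Theorem thus does not apply. Remark 3.5 nevertheless shows that $g_{n+1}(x)/g_n(x)\to9/2$ for every $x>0$ and every positive $g_0\in L^2(p)$.
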